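# On the closing time of the fully asymmetric neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deterministic dynamics $x_{t+1}=\operatorname{sign}(Jx_t)$ on $\{-1,1\}^N$, where $J$ is a fixed matrix with independent standard Gaussian entries. Physicists have predicted since the 1980s that a typical orbit runs for an exponentially long time before it repeats. We prove that, for an absolute constant $c>0$ and with overwhelming probability, the first $\exp(N^c)$ states of the orbit are pairwise nearly orthogonal. In particular, the closing time is superpolynomial, although about $N$ steps already involve every direction of $J$. The exponential rate itself remains open.

## 1. Introduction

Random threshold networks are basic models of disordered dynamics. The couplings are drawn once, and the state then evolves deterministically on a finite set, so every orbit ends on a cycle. For symmetric couplings the cycles have length at most two. For independent couplings, the simulations of Gutfreund–Reger–Young [10], Nützel [17] and Crisanti–Falcioni–Vulpiani [7] show exponentially long orbits.

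Bastolla–Parisi [2] computed the time scale $e^{0.2277N}$ from the annealed approximation of Derrida–Pomeau [8], which redraws the couplings at every step. They noted that its validity is an assumption. Toyoizumi–Huang [18] obtained the same scale from mean-field theory, and Hwang et al. [11] calculated the mean number of short cycles.

The rigorous theory concerns much shorter times. For example, Moynot–Samuelides [15] established the mean-field limit of noisy networks over bounded time intervals. Superpolynomial cycles are known for specially designed networks [13]. To our knowledge, no superpolynomial lower bound was known for the random model. This paper provides one.

### 1.1 The model

Let $\Sigma_N=\{-1,1\}^N$. Write $\langle x,y\rangle=N^{-1}\sum_i x_iy_i$ and $|x|=\langle x,x\rangle^{1/2}$, so that states are unit vectors. The *overlap* of two states will mean $|\langle x,y\rangle|$. Let $J$ have i.i.d. centered Gaussian entries, fix $x_0\in\Sigma_N$, and set
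$$x_{t+1}=\operatorname{sign}(Jx_t),$$
with the sign taken coordinatewise. The *closing time* $\tau$ is the first $t$ such that $x_t=x_s$ for some $s<t$. It equals the length of the transient plus the period.

### 1.2 Closing time

**Theorem 1.** *Let $c=10^{-8}$. For all large $N$, with probability at least $1-\exp(-N^c)$,*
$$|\langle x_s,x_t\rangle|\le N^{-1/5}\qquad\text{for all }0\le s<t\le\exp(N^c).$$
*In particular, $\tau>\exp(N^c)$ with this probability.*

We have made no attempt to optimize $c$.

### 1.3 Main ideas of proofs

Exposing the vectors $Jx_t$ one after another exhausts the randomness in $N$ steps. We instead reveal $J$ to higher and higher precision. When $J$ is known to precision $\varepsilon$, a spin update is undecided only if its field is $O(\varepsilon)$. A long orbit therefore asks few questions of the next digits of $J$. We replace these digits by independent noise and show that the resulting Markov chain is well spread. We then lower the noise by a factor $M$, and repeat.

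To reach long times, each estimate must hold for all $2^N$ starting states. We obtain this uniformity from a moment of order about $N$, that is, from that many independent runs in the same disorder. Three difficulties arise.

- The runs may exhaust some rows of the new digits. We reveal such rows completely, and the induction allows a small set of rows of higher precision.
- From an atypical state, a run may never become independent of earlier runs. We restrict to paths whose states carry a certificate of spreading, and prove that failures of the certificate are rare.
- The frequency of small fields must be carried through all levels with only a bounded loss.

The layered decomposition parallels the hash functions of Chen–Jin–Williams–Wu [6] and Lyu–Zhu [14]. There, each layer sends the walk to a fresh uniform point, whereas here it changes a single spin. The union bound over states is as in Nisan's generator [16], and the use of many runs is a form of the deletion method [12]. Inductions over scales with good and bad sites are familiar from Bricmont–Kupiainen [5]. At the first level we use Gaussian conditioning as in Bolthausen [3].

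### 1.4 Open questions

Theorem 1 falls short of the prediction in [2] in two ways. It gives $\exp(N^c)$ rather than $\exp(cN)$. It also bounds the sum of the transient and the period, not each of them separately.

### 1.5 Organization of the paper

Section 2 formulates the induction. Section 3 treats the initial level. Section 4 carries out the inductive step and proves Theorem 1. A lemma on Gaussian matrices is proved in the appendix. We freely use the inequalities of Hoeffding, Azuma and Freedman, and Talagrand's concentration inequality for convex Lipschitz functions of bounded independent variables [4, 9].

## 2. Noisy dynamics

### 2.1 Scales

Let $A=\lceil N^{10^{-8}}\rceil$ and set
$$L=A,\quad R=A^4,\quad Q=A^7,\quad \theta=A^{15},\quad K=A^{26},\quad \Lambda=A^{29},\quad M=A^{3000},$$
$$\rho=N^{-0.22},\quad \Theta=N^{0.29},\quad d=\lceil\sqrt{\log N}\rceil,\quad D=\lceil\log^2N\rceil,\quad T=NM^{L+1}.$$
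Then $M^{10}\le N^{0.001}$ and $\log T\le A\log N$. No run below has more than $T$ states. For $0\le j\le L$, put
$$\varepsilon_j=A^{10}N^{-1}M^{-j},\qquad \ell_j=M^j.$$
From now on, $c$ and $C$ denote positive absolute constants that may change from line to line. The constants $c_0,\dots,c_4$ are fixed in Section 3.

Let $J^0,G^0,\dots,G^{L-1},W$ be independent matrices with i.i.d. $N(0,1/N)$ entries. With $\lambda=\sqrt{1-M^{-2}}$, define
$$J^{j+1}=J^j+\lambda\varepsilon_jG^j,\qquad u^j(x)=J^jx/\varepsilon_j .$$
Thus
$$u^{j+1}=M(u^j+\lambda G^jx).\tag{1}$$
Since the dynamics is invariant under scaling, we may take $J=J^L+\varepsilon_LW$. Let $\mathcal F_j=\sigma(J^0,G^0,\dots,G^{j-1})$.

A pair $(x,i)$ is *$j$-critical* if $|u_i^j(x)|\le\theta$, and *$j$-near* if $|u^j_i(x)|\le\Theta$. The *update of level $j$* sets spin $i$ to $\operatorname{sign}(u^j_i(x)+\xi)$ at a $j$-critical pair, where $\xi$ is a fresh standard Gaussian. At any other pair it sets the spin to $\operatorname{sign}(u_i^j(x))$. The *pure chain* of level $j$ uses this update in all rows.

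A *$j$-scheme* is a Markov chain $(X_t)$ with the following modifications.

- There is an *exceptional set* $S$ of at most $(L-j)N^{0.59}$ rows. Row $i$ uses level $\pi_i\in[j,L]$, where $\pi_i=j$ for $i\notin S$. The vector $\pi$ may change once, at a prescribed time.
- At most $(L-j)A^{27}$ individual spins $X_t(i)$ are *forced* to prescribed values.

The scheme is *plain* if $\pi$ is constant and nothing is forced.

A scheme may be *forked* at a time $s$. A second branch $(X'_t)_{t\ge s}$ is then generated from $X_{s-1}$, with independent noise and its own forced values. Some coordinate is forced to differ in $X_s$ and $X'_s$. The states $X_t$ and $X_t'$ are called *twins* for $s\le t<s+D$.

The law of a scheme depends only on $\mathcal F_j$ and on the rows in $S$ of the matrices $G^k$. We write $\mathbf P,\mathbf E$ for probability and expectation given the matrices.

### 2.2 Admissible paths

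A *$k$-block* is a time interval $[a\ell_k,(a+1)\ell_k)$ with $a$ an integer. The *rules of level $k$* concern the pairs $(X_t,i)$ of a path in each $k$-block, including a final incomplete one.

- **(R1)** At most $K$ pairs have $|u_i^k|\le2\theta$.
- **(R2)** The *weight* $\sum e^{-(u_i^k)^2/2}$ is at most $2A^{10}/c_0+kA^8$. In a complete block it is at least $c_2A^{10}/2-kA^8$.

For $k=0$ there is one more rule. Let $\mathcal R=\{2^a\varepsilon_0:a\ge0\}\cap(0,1]$.

- **(R3)** For each $r\in\mathcal R$, at least $c_2rN$ rows have $|(J^0X_t)_i|\le r$. If $r\ge N^{-0.1}$, at least $rN/2$ rows do.

For $k\ge1$ there are three more, stated in terms of $g=(G^{k-1}X_t)_i$.

- **(R4)** Every pair has $|g|\le\Theta/4$.
- **(R5)** At most $R$ of the $(k-1)$-near pairs have $|g|>\theta/2$.
- **(R6)** In a complete block, $\sum(\min(g^2,\theta^2)-1)\le M^{0.6}$, the sum being over $(k-1)$-critical pairs.

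A path is *$j$-admissible* if:

- its states have pairwise overlaps at most $\rho$;
- it obeys the rules of every level $k\le j$;
- $X_t\in\mathcal G_k$ whenever $k\le j$ and $\ell_k$ divides $t$.

The sets $\mathcal G_k$ are defined below. A path is *nearly $j$-admissible* if it is $(j-1)$-admissible and obeys the rules of level $j$. Both notions are preserved when the path is restarted at a multiple of $\ell_j$.

A *unit* of level $0$ consists of $3d$ consecutive times. A unit of level $j\ge1$ consists of $2R+2$ consecutive $j$-blocks.

**The set $\mathcal G_0$.** Let $Y,Y'$ be independent pure chains of level $0$ from $y$. Then $y\in\mathcal G_0$ if both conditions below hold.

- **(G1)** $\mathbf E\langle Y_d,Y'_d\rangle^2\le c_3$.
- **(G2)** For $d\le t\le2d$ and $r\in\mathcal R$, we have $\sum_Ip_I^2\le(er^2N/c_0^2)^Q$. Here $I$ runs over ordered $Q$-tuples of distinct rows. The number $p_I$ is the probability that $Y_0,\dots,Y_t$ obey (R3) and $|(J^0Y_t)_i|\le r$ for all $i\in I$.

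**The set $\mathcal G_j$ for $j\ge1$.** Run the pure chain $Y$ of level $j$ from $y$ for one unit. Let $F$ be the event that it is nearly $j$-admissible. Let $F_i\subset F$ be the event that, in addition, its last block has a $(j-1)$-near pair in row $i$. Put $\mathcal H=\sigma(Y_0,\dots,Y_{\ell_j})$. Then $y\in\mathcal G_j$ if both conditions below hold.

- **(G3)** $\mathbf E\,\mathbf P(F_i\mid\mathcal H)^{R+1}\le N^{-0.65(R+1)}$ for all $i$.
- **(G4)** Take two copies of $Y$ that are conditionally independent given $\mathcal H$. With probability at most $N^{-2}$, both satisfy $F$ and some state in the last block of one has overlap above $\rho$ with some state in the last block of the other.

Each $\mathcal G_j$ is $\mathcal F_j$-measurable.

### 2.3 The induction

A time $t$ of a $j$-scheme is *clean* if, in every row with $\pi_i>j$, the numbers $u_i^j(X_t)$ and $u_i^{\pi_i}(X_t)$ have the same sign and modulus above $\theta$. At a clean time without forcing, the scheme makes the same transition as the pure chain. By (1),
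$$\text{at an unclean time, some row with }\pi_i>j\text{ is }j\text{-near or has }|(G^kX_t)_i|>\Theta/4\text{ with }j\le k<\pi_i.\tag{2}$$

A unit is clean if all its times are. Let $m_j$ be the length of $8\Lambda$ units. An interval of length $m_j$ starting at a multiple of $\ell_j$ is *ready* if at least $2\Lambda$ of its $8\Lambda$ units are clean. At least $\Lambda$ of these clean units involve no forcing.

Fix a $1/N$-net $\mathcal Z$ of the unit sphere with at most $(3N)^N$ points. Given $Z\subset\mathcal Z$, a state at time $t$ has a *fault* if one of the following holds.

1. $|\langle X_t,z\rangle|>\rho/2$ for some $z\in Z$.
2. It has overlap above $\rho$ with another state of time at most $t$, other than its twin.
3. $\ell_j$ divides $t$, and $[t-m_j,t)$ is not ready on its branch.

We may assume that all $G^k$ have operator norm at most $3$. Then $|(G^kX_t)_i|>\Theta/4$ implies a fault of the first kind, for the net point closest to the direction of that row.

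Let $I_j=[2m_j,3Rm_j]$, and let $\mathsf R$ be the event that $[0,m_j)$ is ready. Put $U_j=N^{0.001}(1+2/A)^j\le N^{0.002}$ and
$$\delta_j=e^{-\Lambda/2+jA^{27}},\qquad \delta_j'=e^{-Q/2+jA^2},\qquad \delta_j''=e^{-R/2+jA^2}.$$
Let $\mathsf H_j$ be the event that the following four statements hold, the first three for every starting state.

- **(H1)** For every $j$-scheme, possibly forked at a time in $I_j$, and every $Z=\{z\}$,
$$\mathbf P(\mathsf R;\ \text{for some }t\in I_j,\text{ all branches are admissible before }t\text{ and there is a fault at }t)\le\delta_j.$$
- **(H2)** Take a plain scheme, $n\le R$ distinct pairs $(t_a,i_a)$ with $t_a\in I_j$, and levels $k_a\le\pi_{i_a}$. Then
$$\mathbf P(\mathsf R;\ \text{admissible before }\max t_a;\ \text{every }(X_{t_a},i_a)\text{ is }k_a\text{-near})\le\prod_aU_j\Theta\varepsilon_{k_a}+\delta_j'.$$
- **(H3)** For every plain scheme, $\mathbf P(\mathsf R;\ \text{admissibility first fails at a time in }I_j)\le\delta_j''$.
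- **(H4)** The pure chain from $x_0$ is admissible up to time $3Rm_j$ with probability at least $1-\delta_j''$.

**Proposition 1.** $\mathbb P(\mathsf H_0^c)\le2/T$.

**Proposition 2.** *For $j<L$, $\mathbb P(\mathsf H_j\setminus\mathsf H_{j+1})\le2/T$.*

Both proofs use the following observation.

**Lemma 1.** *Let $P$ be a function of the matrices and $\Omega$ an event determined by them. Perform $k$ runs, each declared successful or not. Suppose that on $\Omega$, given the matrices and the success of the earlier runs, each run succeeds with probability at least $P-\delta$. Suppose also that the unconditional probability that all runs succeed is at most $\beta^k$. Then*
$$\mathbb P(\Omega,\ P>\delta+e^{x/k}\beta)\le e^{-x}.$$

*Proof.* We have $\mathbb E[1_\Omega(P-\delta)_+^k]\le\beta^k$. Apply Markov's inequality. ∎

## 3. Establishing the initial level

In this section we write $J$ for $J^0$ and condition on the $G^k$. We discard runs in which some $|\xi|$ exceeds $\theta$, at a cost of $e^{-\theta^2/3}$. An unforced row outside $S$ then updates to $\operatorname{sign}((JX)_i+\varepsilon_0\xi)$.

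Let $\psi(t)=\mathbb E\operatorname{sign}(t+\xi)$. For $|v|\le1$, define coordinatewise
$$\Phi(v)=\psi\Big(Jv\big/\max\big(c_0,\sqrt{1-|v|^2}\big)\Big).$$

**Lemma 2.** *There are constants $s_0$ and $c_4\le3^{-s_0}/2$ such that, with probability at least $1-e^{-cN}$:*

1. *$\|J\|\le3$;*
2. *if $x,x'\in\Sigma_N$ and $|x-x'|\le N^{-0.05}$, at least $N/2$ coordinates of $J(x-x')$ have modulus at least $|x-x'|/2$;*
3. *$|\Phi^{s_0}(v)|\le|v|/2$ whenever $|v|\le c_4$.*

The proof is in the appendix. We work on this event, on which $\Phi$ is $C$-Lipschitz.

### 3.1 Exposing the matrix

We maintain a subspace $V$ on which $J$ is known. For the current state $X$, put $v=P_VX$ and $\sigma=|X-v|$. Given the past,
$$JX=Jv+\sigma\zeta,$$
with $\zeta$ a standard Gaussian vector. We then enlarge $V$ to a space $V^+$ containing $X$, and possibly other vectors determined by the past, and reveal $J$ on it. A plus sign marks quantities of the next step.

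For $0<a<1$, let $B_a(V)$ consist of $S$, the rows with forced values, and the rows with $(P_V)_{ii}>a$. There are at most $\dim V/a$ rows of the last kind.

Suppose that the spins of a random state outside $B_{1/2}(V)$ are independent, with variances summing to $w$, given the other spins. Its squared Euclidean distance to $V$ has mean at least $w/2$. Talagrand's inequality then gives
$$\text{Euclidean distance to }V\ \ge\ \sqrt w/2\quad\text{with probability at least }1-Ce^{-cw}.\tag{3}$$

**Lemma 3.** *There is $c_0\in(0,1/2]$ with the following property, for any fixed $c_2\in(0,1/2]$. Let $\sigma\ge N^{-1/2}$, and let $r$ be the largest element of $\mathcal R$ with $r\le\sigma$. Outside an event of conditional probability $e^{-N^{0.49}}$, the following holds. If $X$ obeys (R3) and at most $c_2rN/2$ rows of $B_{1/2}(V^+)$ have $|(JX)_i|\le r$, then*
$$\sigma^+\ge\min(c_0,\sigma^{0.9}).$$

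*Proof.* Put $\kappa=1/4$ if $r\ge N^{-0.1}$, and $\kappa=c_2/2$ otherwise. Condition on the noise. The updates outside $B_{1/2}(V^+)$ are the signs of $y_i=b_i+\sigma\zeta_i$, where the $b_i$ are known. Under the hypotheses, at least $\kappa rN$ of these rows have $|y_i|\le2r$.

Let $h=C_\kappa\sqrt{\log(e/r)}$. Except with probability $e^{-c\kappa rN}$, at most $\kappa rN/2$ rows have $|\zeta_i|>h$. So at least $\kappa rN/2$ rows outside $B_{1/2}(V^+)$ have both $|y_i|\le2r$ and $|b_i|\le(2+2h)r$.

Given all $|y_i|$, the signs are independent. In these rows their odds are at most $\exp(2|b_iy_i|/\sigma^2)\le e^{Ch}$. Hence (3) applies with
$$w\ge c\kappa rNe^{-Ch}\ge\max(c_\kappa r^{3/2}N,\ N^{0.495}).$$
This gives $\sigma^+\ge c'_\kappa\sigma^{3/4}$. We may assume $c'_{1/4}\le1/2$, and the claim follows with $c_0=(c'_{1/4})^6$. ∎

We now fix the remaining constants.

- Choose $c_2$ so that a Gaussian with standard deviation in $[c_0,1]$ and mean in $[-5,5]$ has density at least $2c_2$ on $[-1,1]$.
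- Choose $c_1$ sufficiently small in terms of $c_0$ and $c_2$.
- Put $c_3=(c_4^2/40000)^2$.

We always keep $\dim V\le c_1N$. The hypothesis on $B_{1/2}(V^+)$ in Lemma 3 is then automatic when $\sigma\ge c_0$.

Call $X$ *spread off* a set $B$ if, for each $r\in\mathcal R$, at most $c_2rN/4$ rows of $B$ have $|(JX)_i|\le r$. A *seed* is a sequence of $d+1$ consecutive states such that:

- the second has $\sigma\ge N^{-1/2}$;
- all are spread off $B=B_{1/4}(V)$, for a version of $V$ that grows by at most $A^9$ dimensions before the seed ends.

This growth adds at most $4A^9$ rows outside $B$ to $B_{1/2}$. Therefore, unless an exceptional event of Lemma 3 occurs, $\sigma\ge c_0$ from the last state of a seed onwards, as long as the preceding states obey (R3).

**Lemma 4.** *Fix $J$, and let $V$ be the space at the start of a unit. With probability at most $e^{-Q}$, the unit is clean, unforced and admissible but its times $d,\dots,2d$ do not form a seed.*

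*Proof.* Such outcomes have the same probability as under the pure chain, and they start in $\mathcal G_0$. The set $B=B_{1/4}(V)$ has at most $5c_1N$ rows. By (G2) and Cauchy–Schwarz, failure to be spread at a given time and scale $r$ has probability at most
$$(c_2rN/8)^{-Q}\sum_{I\subset B}p_I\le(c_2rN/8)^{-Q}\big(5c_1N\cdot er^2N/c_0^2\big)^{Q/2}\le e^{-2Q}.$$
If $X_d$ is spread and obeys (R3), at least $c_2A^{10}/2$ rows outside $B_{1/2}$ have $|u_i^0|\le1$. Apply (3) to the noise in these rows. The next state has $\sigma\ge N^{-1/2}$, except with probability $e^{-cA^{10}}$. ∎

**Lemma 5.** *Consider a run with $n\le N^{0.001}$ states, some of them marked. Let $E$ be an event on which all states with a successor obey (R3). Assume the following for every initial $V$ of dimension at most $c_1N/2$.*

- *Given $J$, with probability at most $\delta$, $E$ occurs and some marked state neither ends a seed nor descends from the end of one.*
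- *$E$ implies an event determined by the exposed data whose probability, jointly with $\sigma\ge c_0$ at all marked states, is at most $\beta$.*

*Then*
$$\mathbf P(E)\le\delta+e^{Cn}\big(\beta+e^{-N^{0.48}}\big).$$
*This holds simultaneously for any $e^{O(N)}$ given events, outside a set of probability $e^{-N}$.*

*Proof.* Expose $k=\lfloor c_1N/2n\rfloor$ runs in succession, retaining $V$ between runs. A run succeeds if an exceptional event of Lemma 3 occurs, or if the event in the second assumption occurs with $\sigma\ge c_0$ at the marked states. Apply Lemma 1 with $x=CN$. ∎

There are $e^{O(N)}$ starting states, schemes and sets of rows, so Lemma 5 covers all its uses below. When $\sigma\ge c_0$, the fields $(JX)_i$ are conditionally independent, with densities at most $1/(2c_0)$.

### 3.2 Orthogonality

**Lemma 6.** *Outside a set of matrices of probability $e^{-cN}$, the following holds for every starting state, every $z\in\mathcal Z$, and every $0$-scheme, possibly forked at $s\ge2m_0$. Except with probability $2e^{-\Lambda}$, if $\mathsf R$ holds and the path is admissible before time $m_0$, then at all times in $[m_0+D,4Rm_0]$:*

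1. *there is no fault of the first or second kind;*
2. *the part of (R3) with $r\ge N^{-0.1}$ holds;*
3. *the twins at time $s+d-1$ have squared overlap at most $c_3/2$.*

*Proof.* Expose $k=\lceil N^{0.52}\rceil$ runs, starting with $V=\operatorname{span}(z)$. Treat two branches simultaneously, and add $\Phi(v)$ to $V$ together with each state. Then $\dim V\le N^{0.521}$. Put $\eta=N^{-0.225}$.

If $\sigma\ge c_0$, the next state has independent coordinates, and its mean is within $\eta/2$ of $\Phi(v)$. The noise, the exceptional rows and the forced values are absorbed in this error. Hoeffding's inequality on a net of $V^+$ gives
$$|v^+-\Phi(v)|\le\eta\tag{4}$$
outside an event of conditional probability $e^{-cN\eta^2}$.

Call a unit *useful* if it has a seed at times $d,\dots,2d$ and $|\langle X_{3d},z_*\rangle|\le c_4/2$. Here $z_*$ is the direction of $\Phi^d(v)$, with $v$ taken at time $2d$. For the pure chain from a state in $\mathcal G_0$, (G1) gives $\mathbf E\langle Y_d,z_*\rangle^2\le\sqrt{c_3}$. By Lemma 4, given $J$ and the past, a unit is clean, unforced and admissible without being useful with probability at most $2\cdot10^{-4}$. So the assumptions of the lemma yield a useful unit, except with probability
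$$2^{8\Lambda}(2\cdot10^{-4})^\Lambda\le e^{-\Lambda}.$$

In a useful unit, (4) shows that the projection $v$ at time $3d$ is within $C^d\eta=o(1)$ of $\Phi^d(v_{2d})$. Since $\langle X,v\rangle=|v|^2$, it follows that $|v|\le c_4$ at that time. By (4) and Lemma 2(3), $|v|\le C\eta$ at all times from $m_0+D$ on.

The space $V$ contains $z$ and all states of earlier times, so the overlaps with them are at most $C\eta\le\rho/2$. Statement 2 follows from $|Jv|\le C\eta$ and Chernoff's bound.

It remains to compare two states $X,X'$ of the same time. Their fields in each row have correlation $\langle X,X'\rangle+O(\eta^2)$, and the vectors of means have norm $O(\eta)$. By Hoeffding's inequality,
$$\langle X^+,X'^+\rangle=\tfrac2\pi\arcsin\langle X,X'\rangle+O(\eta).\tag{5}$$

When $\Delta=X-X'$ satisfies $0<|\Delta|\le N^{-0.05}$, we need a finer bound. The conditional covariance of $(JX)_i$ and $(J\Delta)_i$ is $|\Delta|^2/2-\langle v,\Delta\rangle=o(|\Delta|)$. There are two cases.

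- If $|\Delta-P_V\Delta|\ge|\Delta|/100$, then $(J\Delta)_i$ has standard deviation at least $c|\Delta|$ given $(JX)_i$.
- Otherwise, Lemma 2(1) and 2(2) show that $|(JP_V\Delta)_i|\ge|\Delta|/4$ in at least $0.4N$ rows.

In either case, in a positive fraction of the rows, the two fields have opposite signs and moduli at least $c|\Delta|$ with probability at least $c|\Delta|$. The noise is too small to affect these signs. Hence $|\Delta^+|^2\ge c|\Delta|$, except with probability $e^{-c\sqrt N}$.

Together with (5), this brings the overlap below any fixed constant in $O(\log\log N)$ steps. It brings the overlap below $C\eta$ in $O(\log N)$ steps.

Declare a run successful if one of the exceptional events above, or one from Lemma 3, occurs in it. This has conditional probability at most $Ne^{-N^{0.49}}$. Apply Lemma 1 with $x=N\log^2N$ and take a union bound. ∎

### 3.3 Proof of Proposition 1

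Apply Lemma 6 to the directions of the rows of the $G^k$. By (2), we may then assume that every unclean time after $m_0+D$ has a $0$-near pair in $S$. While $\sigma\ge c_0$, a unit contains such a pair with conditional probability at most
$$3d|S|\Theta\varepsilon_0/c_0\le N^{-0.1}.$$

**(H1).** Only faults of the third kind remain. Let $t\ge2m_0$ be the first time of one. Restart at time $0$ if $t<3m_0$, and at time $t-2m_0$ otherwise. The restarted path begins with a ready interval and has at most $3m_0+1$ states. At least $5\Lambda$ units of $[t-m_0,t)$ contain near pairs in $S$.

Lemma 5 applies with $\delta=2^{8\Lambda}e^{-Q\Lambda}$ and $\beta=2^{8\Lambda}N^{-\Lambda/2}$. The loss $e^{C\Lambda d}$ is harmless because $d=o(\log N)$. Summing over $t$ proves (H1).

**(H2).** By (H1) we may assume that $[m_0,2m_0)$ is ready. Divide time into units. Each $t_a$ is preceded by a last unit that is clean and contains no test time, and this unit lies after $m_0+D$.

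We thus obtain disjoint groups of consecutive units. Each group begins with a clean unit, and each of its other units contains a test time or a near pair in $S$. Consider a group with $n'$ test pairs and $b$ units of the latter kind. By Lemmas 4 and 5, from any starting state its probability is at most
$$2e^{-Q}+e^{Cd(1+n'+b)}N^{-b/10}\prod_{a\text{ in the group}}\Theta\varepsilon_{k_a}/c_0.$$
Multiply these bounds using the Markov property, and sum over the at most $N^R$ arrangements of groups. The sums over $b$ are geometric, so the main term is at most $\prod_a e^{Cd}\Theta\varepsilon_{k_a}$. The remainder is at most $2RN^Re^{-Q}$. This proves (H2).

If the path is admissible before time $2m_0$, the same proof allows test times down to $2m_0-3dR$.

**(H3).** Fix the time $t$ of the first failure. Lemma 6 handles overlaps and the second part of (R3). By (H2), except with probability $e^{-R}$, at least half of the $R$ units preceding $t$ are clean. Restart at the first of these $R$ units. The runs below then have $n=O(dR)$ states, and they lack a seed with probability at most $2^Re^{-QR/2}\le e^{-cA^{11}}$.

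If $\sigma\ge c_0$ and $|Jv|\le3$, at least half of the fields have conditional mean in $[-5,5]$. Chernoff's bound shows that (R1), (R2) and the first part of (R3) then fail with probability at most $e^{-cA^{10}}$. Lemma 5 transfers this bound. So assume that $X_t$ obeys the rules, and continue from it with two independent pure chains.

Their first steps agree with probability at most $e^{-cA^{10}}$. Thus a failure of (G1) produces, with probability at least $c_3/4$, a fork that violates Lemma 6(3). Summing over the forced coordinate bounds the probability of this failure by $CNe^{-\Lambda}$.

For (G2), first fix a set $B$ of at most $5c_1N$ rows. By Lemma 5 and Chernoff's bound, with probability at most $e^{-cA^{10}}$, a continuation obeys (R3) and has a state within $d$ steps that is not spread off $B$. This holds for all such $B$ simultaneously.

Now expose the two continuations one after the other. By the last estimate and (3), the first $d+1$ states of the second one form a seed, outside probability $e^{-cA^{10}}$. For each $I$, Lemma 5 bounds the expectation of $p_I^2$ over the outcomes under consideration by
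$$e^{CdR}(r/c_0)^{2Q}+e^{-cA^{10}}.$$
The second term is negligible. Sum over $I$ and use Markov's inequality. This shows that (G2) fails with probability at most $e^{-Q/2}$. Summing over $t$ proves (H3).

**(H4).** Average over $J$ and expose a single run, starting from $V=\{0\}$. Then $v=0$ initially, so (4) gives $|v|\le C\eta$ at all times. All the conditional estimates above apply directly, without Lemma 1. For (G2), the second continuation is shown to be spread by exposing it before the first. The averaged failure probability is at most $e^{-R}$, and Markov's inequality finishes the proof. ∎

## 4. Establishing the inductive step

Fix $j<L$ and abbreviate $G=G^j$, $u=u^j$, $m=m_{j+1}$ and $\ell=\ell_{j+1}$. Unless we say otherwise, *critical*, *near* and *fault* refer to level $j$.

### 4.1 Experiments

An *experiment* is either a $(j+1)$-scheme, possibly forked at a time in $I_{j+1}$, or the following *branching experiment*.

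Run a plain scheme to a time in $I_{j+1}$ divisible by $\ell$. Continue for one unit with the pure chain of level $j+1$. For $a=1,\dots,R$, or for $a=1$ only, start an independent continuation $(2a-1)\ell$ steps into this unit. It is identified with the main branch until the two first differ, and is then treated as a fork, with twins. We consider only outcomes in which each continuation separates within $\ell$ steps.

An event is *standard* if it implies the following.

- The interval $[0,m)$ is ready at level $j+1$, and the path is $(j+1)$-admissible on it.
- Every branch is nearly $(j+1)$-admissible as long as it is continued, except possibly for the overlap condition after time $m$.

We condition on $\mathcal F_j$ and on the rows in $S$ of all the matrices, and we perform $k=NA^2$ runs.

### 4.2 Exposing the next digits

At the start of a run, row $i$ of $G$ is known on a subspace $V_i$. There it has the form $(Gx)_i=\langle w_i,x\rangle$, with $w_i\in V_i$. Let $S'$ consist of:

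- the set $S$;
- at most $R$ rows named in the event under study;
- the rows with $\dim V_i>N^{0.42}$ or $|w_i|^2>N^{0.42}$.

We reveal the rows of $G$ in $S'$ and call the other rows *fresh*. Giving level $j$ to the fresh rows turns the experiment into one of level $j$ with exceptional set $S'$. Cleanliness and faults are understood in this sense.

The set $Z$ defining faults consists of the net points closest to the following vectors:

- an orthonormal basis of $V_i$ and the direction of $w_i$, for each fresh row;
- the directions of the revealed rows of the matrices $G^{k'}$ with $k'\ge j$;
- the vector $z$, if the event involves one.

A state without a fault satisfies
$$|P_{V_i}X|\le N^{-0.01},\qquad|\langle w_i,X\rangle|\le N^{-0.01}\qquad\text{in every fresh row.}\tag{6}$$

A *query* at a pair $(X,i)$ in a fresh row returns the answer
$$a=\lambda(GX)_i+\xi/M,$$
and the spin is set to $\operatorname{sign}(u_i(X)+a)$. By (1), this is the update of level $j+1$ whenever $|\xi|\le\theta$. Let $\mu(X,i)$ be the conditional mean of $(GX)_i$ given the answers at earlier times. We simulate a run as follows.

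- Before time $m$, query the critical pairs and those with $|u_i+\lambda\mu|\le\theta$. Set the other fresh spins to $\operatorname{sign}(u_i+\lambda\mu)$.
- From time $m$ on, query only critical pairs, and set the other fresh spins to $\operatorname{sign}(u_i)$. Stop at the first fault.

Rows in $S'$ use their own updates, and forced values take precedence. We allow at most $M^2$ queries. After the run, we reveal $(GX)_i$ at every queried pair and add $X$ to $V_i$.

Over all runs, $\sum_i\dim V_i\le N^{1.001}$. Also, $\sum_i|w_i|^2$ is a sum of at most that many squares of independent standard Gaussians. It exceeds $N^{1.005}$ with probability at most $e^{-N^{1.004}}$. Outside this event, $|S'\setminus S|\le N^{0.59}$, so $S'$ is an allowed exceptional set at level $j$.

**Lemma 7.** *Expose the queries of a run in any order compatible with its branches. Outside an event of probability $e^{-\theta^2/3}$, the following holds for each pair $(X,i)$ in a fresh row. Suppose that $|P_{V_i}X|\le N^{-0.01}$, and that $X$ has overlap at most $\rho$ with all states queried so far in this run. Then $(GX)_i$ is conditionally Gaussian, with mean $\langle w_i,X\rangle+O(N^{-0.009})$ and variance $1-O(N^{-0.009})$.*

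*Proof.* Given the earlier runs, the covariance of $(GX)_i$ with each previous answer is at most $\rho+N^{-0.01}$ in modulus. Because of the noise $\xi/M$, the covariance matrix of these answers is at least $M^{-2}$ times the identity.

Regress $(GX)_i$ on the successive standardized innovations of the answers. The coefficient vector has Euclidean norm at most $2M^2N^{-0.01}$. There are at most $M^2$ innovations, and they are all bounded by $\theta$ outside the stated event. ∎

Call such a pair *unbiased* if also $|\langle w_i,X\rangle|\le A^{-100}$. At an unbiased critical pair, the probability of either spin is within a factor $1+O(\theta^2A^{-100})$ of its value under the update of level $j$. Two admissible branches of length $3Rm_j$ have at most $A^{64}$ critical pairs. Multiplying conditional probabilities gives the following.

**Restart principle.** Take a state at a time divisible by $\ell_j$. Consider outcomes for its descendants, over at most $3Rm_j$ steps, with these properties in the fresh rows:

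- every critical pair is unbiased or has a forced update;
- every other pair follows the update of level $j$.

Suppose also that the branches are admissible. Given the past, any set of such outcomes has probability at most $1+A^{-3}$ times its probability under the corresponding $j$-scheme, apart from the exceptional event of Lemma 7.

### 4.3 Transfer of estimates

Put $\hat\delta=e^{A^{27}/2}\delta_j$.

**Lemma 8.** *Let $E$ be a standard event. Let $E'$ be a property of the simulation that follows from $E$ when the simulation is correct and $|(GX)_i|\le\theta/2$ in all fresh rows from time $m$ on. Suppose that, whatever the earlier runs, $E'$ occurs with no fault from time $m$ on with probability at most $\beta$, provided (H1)–(H3) hold at level $j$ for the set $S'$. Then on $\mathsf H_j$,*
$$\mathbf P(E)\le(1+1/A)(\beta+\hat\delta)+e^{-\Lambda}.$$
*This holds simultaneously for any $e^{N\log^2N}$ given events, outside a set of probability $e^{-N}$.*

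*Proof.* The validity of (H1)–(H3) for $S'$ is determined by the revealed data. We declare a run unsuccessful if they fail, which never happens on $\mathsf H_j$.

**Step 1: a useful unit.** Call a unit of level $j+1$ in $[0,m)$ *useful* if it is clean at level $j+1$, is unforced, and its last block has these two properties:

- there is no near pair in $S'$;
- every critical pair has $|P_{V_i}X|\le N^{-0.01}$.

Fix all the matrices and run the pure chain from a state in $\mathcal G_{j+1}$. By (G3), $\mathbf P(F_i)\le N^{-0.65}$. So the event $F$ occurs with a violation of the first property with probability at most $N^{-0.05}$. Also by (G3), $\max_i\mathbf P(F_i\mid\mathcal H)\le2N^{-0.65}$ outside probability $N2^{-R}$.

Represent a pair $(X,i)$ by the unit vector $q=e_i\otimes X$, where $e_1,\dots,e_N$ are orthonormal. Let
$$\Gamma=\mathbf E\Big[1_F\sum q\otimes q\ \Big|\ \mathcal H\Big],$$
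the sum being over the at most $M^2$ critical pairs of the last block. The squared Hilbert–Schmidt norm of $\Gamma$ is the expected sum of $\langle q,q'\rangle^2$ over two conditionally independent copies. Only pairs in the same row contribute. Therefore (G3) and (G4) give
$$\mathbf E\|\Gamma\|_{\rm HS}^2\le M^6\big(2N^{-0.65}\rho^2+N^{-2}+N2^{-R}\big)\le N^{-1.08}.$$
The space $\bigoplus_iV_i$ has dimension at most $N^{1.001}$. By Cauchy–Schwarz,
$$\mathbf E\Big[1_F\sum|P_{V_i}X|^2\Big]\le N^{-0.039}.$$

Hence, given the past, a unit is clean, unforced and admissible without being useful with probability at most $N^{-0.01}$. It follows that, outside probability
$$2^{8\Lambda}N^{-0.01\Lambda}+e^{-\theta^2/40}\le e^{-\Lambda},$$
the event $E$ implies that there is a useful unit and that all noises satisfy $|\xi|\le\theta/4$. We show that the run then succeeds in a sense defined below, and we bound the probability of success.

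**Step 2: correctness of the simulation.** Call a pair in a fresh row an *outlier* if $|(GX)_i-\mu(X,i)|>\theta/4$. Until the first outlier, the simulation agrees with the true run. Before time $m$ this follows from (1). Afterwards it follows from (6) and Lemma 7, which also give $|(GX)_i|\le\theta/2$.

The bound on the number of queries is respected. Indeed, by (R4), a queried pair either has $|u_i|\le2\theta$ or is counted in (R5), and (R1) applies.

We expose each run in one of several *modes*.

- There is one mode for each branch, time and row. In it, we simulate up to that position, reveal $(GX)_i$, and declare success if the pair is an outlier. This has probability at most $2e^{-\theta^2/32}$.
- In the *normal* mode, we perform the whole simulation. We declare success if the exceptional event of Lemma 7 occurs for the ordering by time, or if one of the events in Steps 3–5 occurs.

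The true run is assigned the mode of its first outlier, or the normal mode if it has none. We bound the probability of success of all runs by summing over sequences of modes.

**Step 3: a free interval.** Call an interval of length $3m_j$ in $[0,m)$, starting at a multiple of $\ell_j$, *free* if:

- it is clean and unforced;
- in fresh rows, its critical pairs are unbiased and its other pairs follow the update of level $j$.

The last block of a useful unit is clean at level $j$, by (R4) and (1). It contains at least $2M^{0.9}$ disjoint candidate intervals. By (R4) and (R5), at most $R$ of them contain a noncritical pair that departs from the update of level $j$. So if none is free, at least $M^{0.9}$ critical pairs of the block have $|\langle w_i,X\rangle|>A^{-100}$.

By Lemma 7, the answers at these pairs satisfy
$$\mathbb E[\min(a^2,\theta^2)\mid\text{past}]\ge1+cA^{-200}.$$
At the other critical pairs, this mean is at least $1-O(N^{-0.009})$. The conditional means of $\min(a^2,\theta^2)-1$ therefore sum to at least $M^{0.8}$.

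On the other hand, replacing $(GX)_i$ by $a$ changes each term of (R6) by $O(\theta^2/M)$. The actual sum is thus at most $2M^{0.6}$. We declare success if some block shows this discrepancy. By Azuma's inequality, this has probability at most $e^{-\Lambda}$.

**Step 4: a fault after a free interval.** We also declare success if a free interval is followed by a fault, with the noncritical fresh pairs following the update of level $j$ in between. For a true run without outliers, this last requirement follows from (6) and Lemma 7.

Let $t$ be the first time of such a fault. Let $s$ be the time of the last fork on its branch, if there is one. Put $t_*=s$ if $t-s\le3m_j+D$, and $t_*=t$ otherwise. Let $r$ be the largest multiple of $\ell_j$ with $r\le t_*-2m_j$.

Then $r$ does not precede the free interval, and $[r,r+m_j)$ is ready. Up to time $t$, the descendants of the state at time $r$ have at most one fork. They have no twins outside this subtree.

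Expose first all states of time at most $t$ that are not proper descendants of this state. If there is a fork, fix the updates at all critical pairs of its parent and of its twins, together with one coordinate in which the branches differ. Regard these as forced values. There are at most $3DK\le A^{27}$ of them, with $\exp(A^{26+o(1)})$ possible choices.

Every other critical pair of the subtree in a fresh row is unbiased, so the restart principle applies. A fault caused by $Z$, or by a state outside the subtree, is a fault of the first kind for a vector known at the restart. Any other fault is a fault of the subtree itself.

Now apply (H1). Sum over the positions, the vector and the forced values. The probability of success in this step is at most $\hat\delta/2$.

**Step 5: conclusion.** In the remaining case there is no fault from time $m$ on, and $E'$ holds. We declare this a success too.

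Summed over modes, the conditional probability of success is at most $\beta+\hat\delta$. The event $\sum_i|w_i|^2>N^{1.005}$, on which we stop and count all runs as successful, contributes at most $(2NT)^ke^{-N^{1.004}}\le\hat\delta^k$. Apply Lemma 1 with $x=2N\log^2N$. ∎

### 4.4 Proof of Proposition 2

We use Lemma 8 throughout. When there is no fault from time $m$ on, the restart principle applies at any later multiple of $\ell_j$, away from forks. The restarted path begins with a ready interval.

**(H2).** Include the rows $i_a$ in $S'$. Split the test times into clusters separated by gaps larger than $3m_j$. For each cluster, restart at the last multiple of $\ell_j$ that is at least $2m_j$ before it. Applying (H2) at level $j$ successively gives
$$\beta\le\prod_a(1+A^{-3})U_j\Theta\varepsilon_{k_a}+3R\delta_j'.\tag{7}$$
Lemma 8 yields (H2) at level $j+1$.

**(H1).** For faults of the first two kinds, we may take $\beta=0$.

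Suppose that an interval $[t-m,t)$ with $t\ge2m$ is not ready at level $j+1$. Expose its branch first. More than $6\Lambda$ of its units are unclean. Discard its first unit, and every unit that contains or follows a forced value or the change of $\pi$. We can still select $2\Lambda$ nonadjacent unclean units.

In the absence of faults, (2) shows that each selected unit contains a $(j+1)$-near pair in $S$. By the restart principle and (H2), this has conditional probability at most
$$|S|(2R+2)\ell\,(2U_j\Theta\varepsilon_{j+1}+2\delta_j')\le N^{-0.1}.$$
So we may take $\beta=T2^{8\Lambda}N^{-\Lambda/5}+Te^{-\theta^2/3}$. This proves (H1).

**(H3).** Fix the time $t$ of the first failure. There are four cases.

*(a) The path ceases to be $j$-admissible.* Either there is a fault, or the restart principle and (H3) at level $j$ give $\beta\le3\delta_j''$.

*(b) Rule (R4) fails.* Apply (H1) at level $j+1$ to the directions of the rows of $G$.

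*(c) Another rule of level $j+1$ fails in the current block.* Sum (7) over positions, with all $k_a=j$. Since $|S'|\ell\,U_j\Theta\varepsilon_j\le N^{-0.1}/2$, the block has fewer than $R$ near pairs in $S'$, except with probability $e^{-R}$. These pairs contribute at most $R\theta^2$ to (R6), and at most $R$ to each other rule.

In fresh rows we have $|(GX)_i|\le\theta/2$, so (R5) holds. The noncritical fresh pairs, and the pairs in $S'$ that are not near, contribute nothing to (R1) and less than $1$ to the weights of either level.

At the critical fresh pairs of this block, including those at time $t$, we now reveal $g=(GX)_i$ and $\xi$ separately. These values are nearly uncorrelated with all earlier answers. Hence the lower bound on the covariance matrix in Lemma 7 persists up to a factor $2$. There are at most $MK$ such values. On $|g|\le\theta$, their joint density is at most twice that of independent standard Gaussians.

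For a standard Gaussian $g$ and $|u|\le\theta$, direct integration gives
$$\mathbb E\,e^{-M^2(u+\lambda g)^2/2}=M^{-1}e^{-u^2/2},\qquad \mathbb P\big(M|u+\lambda g|\le2\theta\big)\le C\theta M^{-1}e^{-u^2/2}.\tag{8}$$
The block consists of $M$ blocks of level $j$, or of at most $M$ if it is incomplete, and each obeys (R2). We conclude as follows.

- By Freedman's inequality, the weight is within $A^8/2$ of its compensator, except with probability $e^{-cA^6}$. By (8), this gives (R2).
- The compensator of the count in (R1) is $O(\theta A^{10})=o(K)$, so Freedman's inequality gives (R1).
- Azuma's inequality gives (R6).

Thus $\beta\le2e^{-R}$.

*(d) The path is nearly admissible, $\ell$ divides $t$, and $X_t\notin\mathcal G_{j+1}$.* Use a branching experiment from $X_t$.

At a $(j+1)$-critical pair with value $y$, two independent updates disagree with probability at least $ce^{-y^2/2}/(1+|y|)$. Pairs with $|y|>\log N$ carry negligible weight, by (R1). So, by (R2), the probability that the main branch satisfies $F$ and a continuation fails to separate within $\ell$ steps is at most $\exp(-cA^{10}/\log N)$.

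If (G4) fails, the experiment with one continuation produces a standard outcome with a fault with probability at least $N^{-2}/2$. By Lemma 8 with $\beta=0$, this failure has probability at most $5N^2\hat\delta$.

Suppose that (G3) fails for row $i$. Let $Z_a$ be the conditional probability of $F_i$ at the start of continuation $a$. These variables form a martingale. Repeated use of Jensen's inequality shows that all $R+1$ branches satisfy $F_i$ with probability
$$\mathbf E\Big[1_{F_i}\prod_{a\le R}Z_a\Big]\ge\mathbf EZ_1^{R+1}>N^{-0.65(R+1)}.$$
Requiring timely separation loses at most half of this lower bound.

To bound the same event from above, expose the main branch first and then each continuation in turn. By the restart principle and (H2), each last block has a near pair in row $i$ with conditional probability at most
$$\ell(2U_j\Theta\varepsilon_j+2\delta_j')\le N^{-0.7}.$$
So Lemma 8 applies with $\beta=2N^{-0.7R}$. Summing over $i$, the probability that (G3) fails is at most
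$$CN\cdot N^{0.65(R+1)-0.7R}\le e^{-R}.$$

Summing the four cases over $t$ costs a factor $T$. This proves (H3).

**(H4).** Average over $G$ and expose a single run of the pure chain, with all $V_i=\{0\}$ and $S'=\varnothing$. Query only critical pairs. Every interval is ready, and all queries are unbiased until an overlap exceeds $\rho$. Thus the first $3m_j$ steps are free whenever they are $j$-admissible and contain no outlier.

A failure of $j$-admissibility during these steps is bounded by the restart principle and (H4) at level $j$. Later failures are bounded by Step 4 and case (a). A violation of (R4) requires an outlier.

The estimates in cases (c) and (d) apply directly to this single run. In (d), every fork occurs after time $\ell>3m_j$. The averaged failure probability is therefore at most $T^C\delta_j''$, and Markov's inequality with a factor $T$ gives (H4). ∎

### 4.5 Proof of Theorem 1

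By Propositions 1 and 2, $\mathbb P(\mathsf H_L^c)\le2(L+1)/T$. Condition on $\mathcal F_L$ and assume $\mathsf H_L$.

The true dynamics is $x_{t+1}=\operatorname{sign}(u^L(x_t)+Wx_t)$. Follow it until time $m_L$, or until it first ceases to be $L$-admissible. Reveal $(Wx_t)_i$ only at $L$-critical pairs.

There are at most $A^{64}$ such pairs, and the states involved have pairwise overlaps at most $\rho$. As in Lemma 7, every $(Wx_t)_i$ then has conditional mean $O(N^{-0.1})$ and variance $1-O(N^{-0.1})$. Outside probability $e^{-\Lambda}$, all noncritical pairs therefore follow the update of level $L$. The probability of each sequence of critical updates is at most twice its probability under the pure chain.

By (H4), the orbit is $L$-admissible up to time $m_L$, except with probability $2\delta_L''+e^{-\Lambda}$. Finally,
$$m_L\ge M^L\ge e^A,\qquad\rho\le N^{-1/5},\qquad 2(L+1)/T+2\delta_L''+e^{-\Lambda}\le e^{-A}.$$
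This proves the theorem. ∎

## Appendix

*Proof of Lemma 2.* Part 1 is standard.

For part 2, each coordinate of $J(x-x')$ has modulus at least $|x-x'|/2$ with probability greater than $0.6$, independently. There are only $\exp(O(N^{0.9}\log N))$ possible differences $x-x'$. Hoeffding's inequality and a union bound give the claim.

For part 3, we use the theorem of Bai and Yin [1]: for each fixed $r$, $\limsup_N\|J^r\|\le r+1$ almost surely. In this appendix $J^r$ denotes a matrix power. The function $\|J^r\|$ is Lipschitz on $\{\|J\|\le3\}$. By Gaussian concentration, $\|J^r\|\le r+2$ outside probability $e^{-cN}$.

We also claim that, for fixed $r\ge1$ and $\alpha>0$, there is $\gamma>0$ such that, outside probability $e^{-cN}$,
$$\text{every submatrix of }J^r\text{ with at most }\gamma N\text{ rows and at most }\gamma N\text{ columns has norm at most }\alpha.\tag{9}$$

To see this, fix unit vectors $z$ and $y_0$, and expose $y_t=J^ty_0$ successively. Let $p_t$ be the norm of the projection of $y_t$ on $\operatorname{span}(z,y_0,\dots,y_{t-1})$. For any $\alpha'>0$, Gaussian conditioning gives
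$$p_1\le\alpha',\qquad p_{t+1}\le3p_t+\alpha'\quad(t<r),$$
on $\{\|J\|\le3\}$ and outside probability $e^{-c(r,\alpha')N}$. Thus $|\langle z,J^ry_0\rangle|\le3^r\alpha'$. A union bound over $1/4$-nets of $\gamma N$-sparse unit vectors proves (9) for small $\gamma$.

Now let $|v|\le b$, with $b$ small, and put $c_*=\sqrt{2/\pi}<0.8$. We can write $\Phi(v)=\mathsf DJv$, where $\mathsf D$ is diagonal with entries in $[0,1]$. At most $9bN$ coordinates of $Jv$ exceed $\sqrt b$ in modulus. Hence
$$\mathsf D=c_*I+\mathsf E+\mathsf E',$$
where $\|\mathsf E\|\le Cb$, and $\mathsf E'$ is diagonal, of norm at most $1$, and supported on at most $9bN$ coordinates.

If $|v|\le3^{-s}b$, this representation holds for each of the first $s$ iterates. Expand the product of the $s$ matrices $\mathsf DJ$.

- The terms with no $\mathsf E$ and at most one $\mathsf E'$ have total norm at most $(s+1)(s+2)^2\,0.8^{s-1}$.
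- Every other term contains either $\mathsf E$ or a factor $\mathsf E'J^r\mathsf E'$ with $1\le r<s$. If $9b\le\gamma$, then by (9) these terms have total norm at most $9^s(Cb+\alpha)$.

Choose $s=s_0$ large, then $\alpha$ small, then $b\le1/2$ small. The sum of the two bounds is at most $1/2$, and part 3 holds with $c_4=3^{-s_0}b$. ∎
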